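\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\uA}{\underline{A}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\rightsquigarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{How often free incomplete Tambara functors are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

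\begin{abstract}
Hill, Mehrle and Quigley showed that free incomplete Tambara functors are almost never flat as Mackey functors. We find the exact rate. For a finite group with $s$ subgroups, the proportion of flat ones is at most $1/s$, and for almost all finite groups it is asymptotic to $1/s$. The reason is that, for almost all groups and almost all indexing categories, the free functor on an underlying generator is a free Mackey functor. If all groups of order at most $X$ are counted together, the proportion is asymptotic to $1/(2s)$, where $s$ is the number of subgroups of the largest elementary abelian $2$-group of order at most $X$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Theorems}

Polynomial resolutions are useful in commutative algebra because polynomial rings are flat. The equivariant counterparts of $\mathbb{Z}[x]$ are the free incomplete Tambara functors $\uA^{\co}[x_{G/H}]$ of Blumberg and Hill \cite{BH}. There is one for each finite group $G$, indexing category $\co$ and subgroup $H\le G$. Hill, Mehrle and Quigley \cite{HMQ} discovered that their underlying Mackey functors are rarely flat. This paper determines how rarely.

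Let $n(G)$ be the number of indexing categories for $G$, and $s(G)$ the number of subgroups. As in \cite{HMQ}, let $T(G)=n(G)s(G)$ count the choices of $(\co,H)$, and let $P(G)$ count those for which $\uA^\co[x_{G/H}]$ is flat. Theorem D of \cite{HMQ} says that $\sum P(G)/\sum T(G)$ tends to zero along an enumeration of the finite groups. The estimate behind it is that, for solvable $G$, the ratio $P(G)/T(G)$ is at most the reciprocal of the depth of the subgroup lattice. That bound decays no faster than $1/\log|G|$, and we know of no later estimate.

Our main theorem gives a bound for every finite group and shows that almost every group attains it. Groups are counted up to isomorphism, and $m=\lfloor\log_2X\rfloor$.

\begin{thmx}[Proposition~\ref{prop:one} and Section~\ref{ss:almostall}]\label{thm:A}
Every finite group satisfies $P(G)/T(G)\le 1/s(G)$. There is a constant $c>0$ such that, as $X\to\infty$, the following holds for all but a fraction $o(1)$ of the groups $G$ of order at most $X$. The Mackey functor $\uA^\co[x_{G/e}]$ is free for all but a fraction $2^{-2^{cm}}$ of the indexing categories $\co$, and
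\[
\frac{P(G)}{T(G)}=\frac{1-O(2^{-2^{cm}})}{s(G)}=2^{-m^2/9+O(m)}.
\]
\end{thmx}

So for a typical group, the scarcity of flat free algebras comes entirely from the choice of the level of the generator. For a typical $G$ and $\co$, the free algebra on a finite $G$-set $S$ is flat exactly when $G$ acts freely on $S$ (Remark~\ref{rem:sets}).

Next we evaluate the ratio in \cite[Theorem D]{HMQ} itself. An enumeration has to be specified: since $P(C_p)=2$ and $T(C_p)=4$, listing enough groups of prime order between the other groups makes the limit $1/2$. We list groups by order.

\begin{thmx}[Section~\ref{ss:pooled}]\label{thm:B}
There is a constant $c>0$ such that, as $X\to\infty$,
\[
\frac{\sum_{|G|\le X}P(G)}{\sum_{|G|\le X}T(G)}=\frac{1+O(2^{-2^{cm}})}{2\,s(C_2^m)}\sim\frac{2^{-m^2/4}}{2\kappa_m},
\]
where $\kappa_m=\prod_{i\ge1}(1-2^{-i})^{-1}\sum_{k\in\mathbb{Z}+m/2}2^{-k^2}=7.3719\ldots$ depends only on the parity of $m$.
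\end{thmx}

The two answers differ because these sums are dominated by the single atypical group $C_2^m$. One might still hope that $P(G)/T(G)$ is comparable to $1/s(G)$ for every group. It is not.

\begin{thmx}[Proposition~\ref{prop:example}]\label{thm:C}
If $p$ is an odd prime and $G$ is the nonabelian group of order $p^3$ and exponent $p^2$, then $P(G)/T(G)=O((2/3)^p)/s(G)$.
\end{thmx}

We study a random indexing category through two known descriptions: as a weak factorization system, due to Franchere--Ormsby--Osorno--Qin--Waugh \cite{FOOQW}, and as an independent set in a graph, due to Luo--Rognerud \cite{LR}. The latter authors used their description to get a lower bound on the number of transfer systems of a Boolean lattice. We combine it with the container method of Kleitman--Winston \cite{KW} and Sapozhenko \cite{Sa}, and with Lubell's random chain argument \cite{Lu}.

Theorem~\ref{thm:A} is proved for an explicit class of $2$-groups, which we call generic. To see that almost all groups are generic we use the recent preprint of Su and Xia \cite{SX} on the structure of almost all finite groups; see also Li and Qiao \cite{LQ}. No other step depends on those papers.

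\subsection{Outline}
Section~\ref{sec:flat} proves the upper bound in Theorem~\ref{thm:A}, and Theorem~\ref{thm:C}. Section~\ref{sec:random} sets up the counting tools, and Section~\ref{sec:elem} applies them to elementary abelian groups. Section~\ref{sec:generic} introduces generic groups. Section~\ref{sec:typical}, the core of the paper, shows that $G/e$ is almost always admissible when $G$ is generic. Section~\ref{sec:asymp} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Conventions}
\begin{enumerate}[(1)]
\item Groups are finite, logarithms have base $2$, and random choices are uniform.
\item The integers $d$ and $m$ are sufficiently large, and implied constants are absolute.
\item A quantity is \emph{negligible} if it is $O(2^{-2^{cd}})$ for some absolute $c>0$. An event holds \emph{typically} if it fails with negligible probability.
\item We use two standard facts freely. The number of $k$-dimensional subspaces of $\F_2^d$ lies between $2^{k(d-k)}$ and $4\cdot2^{k(d-k)}$. A nonzero polynomial function of degree at most $k$ over $\F_2$ is nonzero on at least a fraction $2^{-k}$ of its domain.
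\end{enumerate}

\section{Flatness and Transfer Systems}\label{sec:flat}

A \emph{pair} in $G$ is a couple $(K,H)$ with $K\le H\le G$. It is \emph{proper} if $K\ne H$. A \emph{transfer system} is a conjugation-invariant set $R$ of pairs which contains the improper pairs and is closed under composition and under the restrictions $(K,H)\mapsto(K\cap J,J)$ for $J\le H$. Indexing categories $\co$ correspond bijectively to transfer systems $R$, with $(K,H)\in R$ exactly when $H/K$ is admissible \cite{BBR,Ru}.

\begin{theorem}[{\cite[Theorem A and Corollary C]{HMQ}}]\label{thm:HMQ}
Consider the condition
\begin{equation}\tag{$*$}
H\trianglelefteq G,\qquad (H,G)\in R,\qquad R\text{ contains no proper pair of subgroups of }H.
\end{equation}
If $(*)$ holds, then $\uA^\co[x_{G/H}]$ is a free Mackey functor. If $G$ is solvable and $\uA^\co[x_{G/H}]$ is flat, then $(*)$ holds.
\end{theorem}

The next statement is in \cite[Section 6.5]{HMQ} for solvable groups. The general case follows quickly.

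\begin{proposition}\label{prop:one}
For any $G$ and $\co$, at most one subgroup $H$ makes $\uA^\co[x_{G/H}]$ flat. Hence $P(G)\le n(G)$.
\end{proposition}

\begin{proof}
Restriction to a subgroup $J$ preserves flatness and takes $\uA^\co[x_S]$ to $\uA^{i_J^*\co}[x_{i_J^*S}]$ \cite[Sections 6.1 and 6.2]{HMQ}. The free algebra on one orbit of a set is a retract of the free algebra on the whole set, by sending the other generators to zero. So if $\uA^\co[x_{G/H}]$ is flat, then so is $\uA^{i_J^*\co}[x_{J/(J\cap H)}]$.

Take $J$ cyclic. By $(*)$ we have $(J\cap H,J)\in R$, and every $(K,J)\in R$ restricts to an improper pair on $J\cap H$. Thus $J\cap H$ is the least $K$ with $(K,J)\in R$. As $J$ varies, this determines $H$.
\end{proof}

\begin{remark}\label{rem:sets}
If $(e,G)\in R$, then $\uA^\co[x_S]$ is flat if and only if $G$ acts freely on $S$. Necessity follows from the retraction above and Proposition~\ref{prop:one}. Sufficiency holds because box products of free Mackey functors are free.
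\end{remark}

\begin{proposition}\label{prop:example}
For the group $G$ of Theorem~\ref{thm:C}, we have $n(G)\ge3^p$ and $P(G)=O(2^p)$.
\end{proposition}

\begin{proof}
The subgroups of $G$ are $e$, the center $Z$, one conjugacy class of noncentral subgroups of order $p$, one copy of $C_p^2$, normal cyclic subgroups $M_1,\dots,M_p$ of order $p^2$, and $G$. The only nontrivial proper subgroup of $M_i$ is $Z$. Take the improper pairs and $(e,Z)$, and for each $i$ add nothing, or $(e,M_i)$, or both $(e,M_i)$ and $(Z,M_i)$. This gives $3^p$ transfer systems.

Suppose $(*)$ holds. If $H=e$, then all $(e,M_i)$ lie in $R$. Otherwise $Z\le H$, so $(e,Z)\notin R$ and none of them does. A pair $(M_i,G)\in R$ forces $(Z,M_k)\in R$ for all $k\ne i$. So there are at most $2^p+2p+2^p$ possibilities for which pairs $(Z,M_i)$ and $(M_i,G)$ lie in $R$. Only boundedly many conjugacy classes of pairs involve no $M_i$.
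\end{proof}

\section{Random Transfer Systems}\label{sec:random}

\subsection{Left classes and independent sets}
Order pairs componentwise. For $f=(K,H)$ and $g=(K',H')$, write
\[
f\bl g\quad\text{if}\quad f\le g\ \text{ and }\ H\not\le K'.
\]
This says that $f$ fails to have the left lifting property against $g$. Let $\Gamma(G)$ be the graph whose vertices are the conjugacy classes of proper pairs, where distinct classes are adjacent if they have representatives related by $\bl$ in either direction. We identify a set of vertices with the set of pairs representing them.

A \emph{left class} is a conjugation-invariant set of pairs which contains the improper pairs and is closed under composition and under the pushouts $(K,H)\mapsto(J,\langle J,H\rangle)$ for $J\ge K$.

\begin{theorem}[{\cite[Theorem 4.13]{FOOQW}, \cite[Theorem 1.5 and Proposition 3.2]{LR}}]\label{thm:dict}
\mbox{}
\begin{enumerate}[(a)]
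\item The map $R\mapsto L=\{f: f\bl g\text{ for no }g\in R\}$ is a bijection from transfer systems to left classes. For each pair $(K,H)$ there is a $J$ with $(K,J)\in L$ and $(J,H)\in R$.
\item The map sending $I$ to the transfer system it generates is a bijection from independent sets of $\Gamma(G)$ to transfer systems.
\end{enumerate}
\end{theorem}

The references treat arbitrary finite lattices, without conjugation. Their bijections commute with lattice automorphisms, and distinct conjugates of a pair are incomparable, so the form above follows by taking invariant objects.

From now on $R$ is a random transfer system, $L$ its left class and $I$ its independent set. For fixed $f$, the pairs $g$ with $f\not\bl g$ are closed under composition and restriction. Therefore
\begin{equation}\label{eq:L}
f\in L\iff f\bl g\text{ for no }g\in I.
\end{equation}

\begin{lemma}\label{lem:delete}
Let $D$ be a conjugation-invariant set of proper pairs of $L$ which contains every proper pair of $L$ lying below one of its members. Then $L\setminus D$ is a left class.
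\end{lemma}

\begin{proof}
A pushout of $f$ lies above $f$, and a composite lies above its first factor.
\end{proof}

\subsection{Dominant sets}
Let $W$ be an independent set of $\Gamma(G)$, and let $N(W)$ be the set of vertices adjacent to it. For $A\subseteq N(W)$, let $N_W(A)$ be the set of neighbors of $A$ in $W$.

\begin{lemma}\label{lem:switch}
Fix $A\subseteq N(W)$. The probability that $A\subseteq I$ and no vertex of $I\setminus A$ is adjacent to $N_W(A)$ is at most $2^{-|N_W(A)|}$.
\end{lemma}

\begin{proof}
For such $I$ and for $F\subseteq N_W(A)$, the set $(I\setminus A)\cup F$ is independent. It determines $I$ and $F$, since $I\cap N_W(A)=\emptyset$.
\end{proof}

\begin{definition}
Let $G$ be a $2$-group of order at most $4^d$. For $B\subseteq W$, a set $C\subseteq N(W)$ is \emph{$(W,B)$-sparse} if each of its vertices has at most $d^4$ neighbors in $C$ and at most $d^4$ neighbors in $W\setminus B$. We call $W$ \emph{dominant} if
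\begin{enumerate}[(i)]
\item every vertex of $N(W)$ has at least $2^{d/5}$ neighbors in $W$, and
\item $|C|\le0.95|B|$ whenever $C$ is $(W,B)$-sparse.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:container}
Let $W$ be dominant. The sum of $2^{-|N_W(A)|}$ over all nonempty independent sets $A\subseteq N(W)$ is negligible. Typically $I\cap N(W)=\emptyset$, and conditionally on this event $I\cap W$ is a uniformly random subset of $W$.
\end{lemma}

\begin{proof}
We count the sets $A$ with $|N_W(A)|=\beta$, where $\beta\ge2^{d/5}$ by (i). Starting from $A_1=\emptyset$, add to $A_1$ a vertex of $A$ with more than $d^4$ neighbors in $W\setminus N_W(A_1)$, for as long as there is one. Then $|A_1|\le\beta/d^4$. Put $B=N_W(A_1)$, and let $C_0\supseteq A$ consist of the vertices of $N(W)$ with at most $d^4$ neighbors in $W\setminus B$. The pairs $(K,H)$ with a given value of $|K||H|$ form an independent set, so (ii) gives $|C_0|\le4d\beta$.

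Fix an ordering of the vertices, and start from $C=C_0$. While some vertex of $C$ has more than $d^4$ neighbors in $C$, delete the first such vertex. If it lies in $A$, also record it in a set $A_2$ and delete its neighbors. Then $|A_2|\le4\beta/d^3$. The final set $C$ is determined by $(A_1,A_2)$, it is $(W,B)$-sparse, and $A_2\subseteq A\subseteq A_2\cup C$.

The graph has $2^{O(d^2)}$ vertices, so there are at most $2^{O(\beta/d)+0.95\beta}$ sets $A$. Summing over $\beta$ proves the first claim. The second follows from Lemma~\ref{lem:switch} with $A=I\cap N(W)$. The last is immediate.
\end{proof}

\section{Elementary Abelian Groups}\label{sec:elem}

\subsection{The middle level}
Let $V=\F_2^d$ and $\Delta=d^{1/3}$. The \emph{type} of a pair $(U,E)$ in $V$ is $(x,z)=(\dim U,\codim E)$. The group $\GL(V)$ is transitive on the pairs of each type. Write $[k]=2^k-1$ and $[k]!=[1][2]\cdots[k]$. The number $w(x,z)$ of pairs of type $(x,z)$ satisfies
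\begin{equation}\label{eq:w}
w(x,z)=\frac{[d]!}{[x]!\,[d-x-z]!\,[z]!},\qquad
\log w(x,z)=\frac{d^2}3-(\xi^2+\xi\zeta+\zeta^2)+O(1),
\end{equation}
where $\xi=x-d/3$ and $\zeta=z-d/3$.

Let $W_j$ be the set of pairs of type $(j,j)$, and let $u_j=|W_j|$. Fix integers $0\le j_0\le d/4$ and $d/3+\Delta\le j_1\le d/3+3\Delta$. The set
\[
W=W[j_0,j_1]=\bigcup_{j_0\le j\le j_1}W_j
\]
is independent in $\Gamma(V)$. For a pair $v$ of type $(x,z)$, let $W_j(v)$ be the set of members of $W_j$ comparable with $v$. For $j\le j_1$, it is nonempty exactly when $j$ lies weakly between $x$ and $z$.

\begin{lemma}\label{lem:degree}
Let $v$ be a proper pair of type $(x,z)$ with $x\ne z$, and let $j\le j_1$ lie between $x$ and $z$. All but a fraction $2^{-d/4}$ of $W_j(v)$ is adjacent to $v$. If $j>\min(x,z)$ or $j\ge d/4$, then $|W_j(v)|\ge2^{d/4}$.
\end{lemma}

\begin{proof}
By linear duality we may assume $x<z$. Let $v=(U,E)$ and let $(U',E')\in W_j(v)$ be random. Given $E'$, the space $U'/U$ is a random subspace of $E'/U$ of codimension $d-2j\ge d/4$. It contains a given nonzero vector of $E/U$ with probability at most $2^{-d/4}$. If $j>x$, there are at least $2^{d-2j}$ choices of $U'$. If $j=x$, there are at least $2^j$ choices of $E'$.
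\end{proof}

\subsection{Expansion}
For later use we allow part of $W$ to be discarded. Suppose that some subspaces are designated \emph{good}, subject to the following condition.
\begin{equation}\label{eq:good}
\parbox{0.85\textwidth}{If $U$ is good, then so is every subspace containing $U$, and so are all but a fraction $d^{-2}$ of the $j$-dimensional subspaces of $U$, for each $j\ge j_0$.}
\end{equation}
A pair is \emph{good} if its first term is. Let $W^\circ$ be the set of good members of $W$.

\begin{proposition}\label{prop:expand}
Every good pair in $N(W)$ has at least $2^{d/5}$ neighbors in $W^\circ$. If $C$ is a $(W^\circ,B)$-sparse set of good pairs, then $|C|\le(10/11+o(1))|B|$.
\end{proposition}

\begin{proof}
Let $v\in N(W)$ be good, of type $(x,z)$. Then $x\ne z$, and the interval between $x$ and $z$ meets $[j_0,j_1]$. Let $j$ be the integer in that interval nearest to $d/3$. Then $j\in[j_0,j_1]$, and $|W_j(v)|\ge2^{d/4}$ by Lemma~\ref{lem:degree}. The first term of a random member of $W_j(v)$ either contains that of $v$ or is a random $j$-dimensional subspace of it. So a fraction $1-o(1)$ of $W_j(v)$ consists of good neighbors of $v$. This proves the first claim. It also shows that a fraction $1-o(1)$ of $W_j(v)$ lies in $B$ when $v\in C$.

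Call a type, or a pair of that type, \emph{central} if $|\xi|,|\zeta|\le\Delta$.

\emph{Noncentral pairs.} By double counting, $C$ has at most $2|B|\,w(x,z)/u_j$ members of type $(x,z)$. Put $\eta=j-d/3$, and suppose by symmetry that $|\xi|\le|\zeta|$, so $|\zeta|>\Delta$. If $\xi\zeta>0$, then $\eta=\xi$ and $|\zeta|\ge|\xi|+1$, so
\[
\xi^2+\xi\zeta+\zeta^2-3\eta^2\ge\zeta^2-\xi^2\ge\Delta .
\]
Otherwise $|\eta|\le1/3$, and the left side is at least $\frac34\zeta^2-\frac13\ge\Delta$. By \eqref{eq:w}, $C$ has $O(d^22^{-\Delta}|B|)=o(|B|)$ noncentral members.

\emph{Central pairs.} Distinct comparable central pairs are adjacent, by dimension. Choose a random complete flag of $V$. It carries one pair of each type; let $b_j$ be the one in $W_j$. Call a central $v\in C$ of type $(x,z)$ \emph{clean} if it lies on the flag, no neighbor of $v$ among the central members of $C$ lies on the flag, and $b_j\in B$ for every $j$ between $x$ and $z$.

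Condition on $v$ lying on the flag. Any other given central pair then lies on it with probability at most $2^{-d/4}$. Each of the relevant $b_j$ is adjacent to $v$, and is good with probability at least $1-d^{-2}$ by \eqref{eq:good}. By sparseness, $v$ is clean with conditional probability $1-o(1)$.

Give each pair of type $(x,z)$ the weight $w(x,z)$, the reciprocal of its probability of lying on the flag. By taking expectations, it suffices to show for every flag that
\begin{equation}\label{eq:charge}
\text{total weight of the clean pairs}\ \le\ (10/11+o(1))\sum_{j:\,b_j\in B}u_j .
\end{equation}
Clean pairs are pairwise incomparable and lie on one flag. So if two of them have types $(x,z)$ and $(x',z')$, then $x-x'$ and $z-z'$ are nonzero and of the same sign. In particular the values of $x+z$ differ by at least $2$.

For fixed $x+z$, the weight decreases with $|x-z|$. A clean pair with $x+z=2j$ therefore has weight at most $w(j+1,j-1)\le u_j/2$, which we charge to $b_j$. A clean pair with $x+z=2j+1$ has weight at most $w(j+1,j)=\gamma_j(u_j+u_{j+1})$, where
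\[
\gamma_j=\left(\frac{[j+1]}{[d-2j]}+\frac{[d-2j-1]}{[j+1]}\right)^{-1}=(1+o(1))\,\phi(d-3j),\qquad
\phi(t)=\frac1{2^{1-t}+2^{t-2}} .
\]
We charge $\gamma_ju_j$ to $b_j$ and $\gamma_ju_{j+1}$ to $b_{j+1}$. Only members of $B$ are charged, and $b_j$ receives at most $\max(\frac12,\gamma_{j-1}+\gamma_j)u_j$. Now $\phi(1)=\phi(2)=\frac23$ and $\phi(0)=\phi(3)=\frac49$, while $\phi\le\frac8{33}$ at all other integers. Hence $\phi(t)+\phi(t+3)\le\frac{10}{11}$ for every integer $t$. This proves \eqref{eq:charge}.
\end{proof}

\begin{corollary}\label{cor:half}
The set $W[j_0,j_1]$ is dominant in $\Gamma(V)$, and $P(V)/n(V)-1/2$ is negligible.
\end{corollary}

\begin{proof}
For the first claim, declare every subspace good. For the second, take $j_0=0$ and condition on the typical event $I\cap N(W)=\emptyset$. With probability $1/2$ we have $(0,V)\in I$, and then $(*)$ holds with $H=0$. Otherwise $(0,V)\in L$ by \eqref{eq:L}, since all other proper pairs $(U,V)$ lie in $N(W)$. Then $R$ contains no proper pair $(U,V)$, so $(*)$ can hold only if $R$ has no proper pairs at all. That has negligible probability, because $n(V)\ge2^{|W|}$.
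\end{proof}

\section{Generic Groups}\label{sec:generic}

\subsection{Almost all groups are generic}
Let $G$ be a $2$-group whose Frattini subgroup $Z$ is central and elementary abelian, of rank $\ell$. Let $V=G/Z$ have rank $d$. Squaring induces a quadratic map $Q\colon V\to Z$ whose image spans $Z$. The letter $\lambda$ always denotes a nonzero linear form on $Z$. Write $\rk_\lambda U$ for the rank, on a subspace $U$, of the alternating form polarizing $\lambda Q$. Put $\eps=1/100$ and $c_0=2^{6/\eps^2}$.

\begin{definition}
Such a group is \emph{generic} if $|\ell-d/2|\le2$ and the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item $\rk_\lambda V\ge0.9d$ for every $\lambda$.
\item If $\dim U\ge\eps d$, then $\rk_\lambda U\le\sqrt d$ for at most $c_0$ forms $\lambda$.
\item For each $k$, there are at most $2^{k(d-2k)+2d}$ subspaces of dimension $k$ on which $\lambda Q$ vanishes for two different $\lambda$.
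\end{enumerate}
\end{definition}

\begin{theorem}[Su--Xia]\label{thm:SX}
\mbox{}
\begin{enumerate}[(a)]
\item \cite[Theorems 1.1, 1.3 and 1.4]{SX} All but a fraction $o(1)$ of the groups of order at most $X$ have order $2^m$, have central elementary abelian Frattini subgroup, and satisfy $|\ell-d/2|\le2$.
\item \cite[Proposition 2.4, Lemma 2.5 and Corollary 3.4]{SX} For given $d$ and $\ell$ in this range, these groups correspond bijectively to the $\GL(V)\times\GL(Z)$-orbits of quadratic maps $V\to Z$ with spanning image. The mean order of the stabilizer of a random quadratic map $V\to Z$ is $1+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:almostall}
All but a fraction $o(1)$ of the groups of order at most $X$ are generic of order $2^m$.
\end{proposition}

\begin{proof}
Let $Q$ be a random quadratic map. For linearly independent forms $\lambda$, the $\lambda Q$ are independent random quadratic forms. We check that each condition fails with probability $o(1)$.

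A given $k$-dimensional subspace lies in the radical of a random alternating form with probability $2^{-k(d-k)-\binom k2}$. A union bound with $k=\lceil d/10\rceil$ gives (G1).

For (G2) it is enough to treat $\dim U=\lceil\eps d\rceil$. There are $2^{O(d^{3/2})}$ bilinear forms on $U$ of rank at most $\sqrt d$, so $\rk_\lambda U\le\sqrt d$ has probability at most $2^{-\eps^2d^2/3}$. It holds for $6/\eps^2$ given independent forms with probability at most $2^{-2d^2}$. There are at most $2^{d^2+O(d)}$ choices of $U$ and the forms.

The expected number of subspaces in (G3) is at most $4\cdot2^{k(d-k)+2\ell-k(k+1)}$, so Markov's inequality gives (G3).

The number of orbits in an invariant set is the sum of the stabilizer orders of its elements, divided by $|\GL(V)\times\GL(Z)|$. By Theorem~\ref{thm:SX}(b), the nongeneric orbits thus form a fraction $o(1)$ of all orbits. Since (G1) forces $Q$ to have spanning image, Theorem~\ref{thm:SX}(a) finishes the proof.
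\end{proof}

\subsection{Good subspaces}
Until the end of Section~\ref{sec:typical}, $G$ is generic. We identify subspaces of $V$ with subgroups containing $Z$. These subgroups are normal, so $\Gamma(V)$ is an induced subgraph of $\Gamma(G)$. A bar denotes the image in $V$ of a subgroup or pair. The image $\bar f$ is a pushout of $f$. If $b$ is a pair in $V$, then $f\bl b$ if and only if $\bar f\bl b$.

Fix
\[
r=1600c_0,\qquad c_1=rc_0,\qquad j_0=\lceil d/5\rceil,\qquad j_1=\lfloor d/3+3\Delta\rfloor .
\]
Call $U\le V$ \emph{good} if $\rk_\lambda U\ge r$ for every $\lambda$. Passing to a hyperplane lowers a rank by $0$ or $2$. So by (G1), every subspace of codimension at most $0.4d$ is good.

Let $\mu(U)$ be the number of subgroups of $G$ with image $U$.

\begin{lemma}\label{lem:mu}
If $Q(U)$ spans $Z$, in particular if $U$ is good, then $\mu(U)=1$. If $\dim U\ge\eps d$, then $\mu(U)\le2^{c_0(d+1)}$. If $\dim U<\eps d$, then $\mu(U)\le2^{0.07d^2}$.
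\end{lemma}

\begin{proof}
If $\bar K=U$, then $Y=K\cap Z$ contains $Q(U)$. Given $Y$, there are at most $|Z/Y|^{\dim U}$ choices of $K$. If $\dim U\ge\eps d$, then (G2) leaves at most $2^{c_0}$ choices of $Y$, each of index at most $2^{c_0}$. If $\dim U<\eps d$, we use the bound $2^{\ell^2/4+\eps d\ell+O(d)}=2^{0.0675d^2+O(d)}$.
\end{proof}

\begin{lemma}\label{lem:down}
Let $U$ be a random subspace, of fixed dimension at least $\eps d$, of a good subspace. Then $U$ fails to be good with probability at most $2^{-\eps d/2}$, and $Q(U)$ fails to span $Z$ with probability at most $2^{-4c_0d}$. In particular \eqref{eq:good} holds.
\end{lemma}

\begin{proof}
Reach $U$ by a sequence of random hyperplanes, and follow the even integer $\nu=\min(r,\min_\lambda\rk_\lambda)$. It starts at $r$ and drops by at most $2$ at each step. It can drop only if the hyperplane contains the radical of a form whose current rank is at most $r$. By (G2) there are at most $c_02^r$ such hyperplanes. So the probability of $k$ or more drops is at most
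\[
\bigl(dc_02^r/(2^{\eps d}-1)\bigr)^k\le2^{-k\eps d/2}.
\]
Take $k=1$ and $k=r/2$.
\end{proof}

\begin{lemma}\label{lem:up}
There is an absolute constant $c_2>0$ with the following property. Let $v$ be a proper pair in $V$ of type $(x,z)$, and let $j\in[j_0,j_1]$ satisfy $x<j\le z$. Suppose that $j\ge x+c_1$, or that $W_j(v)$ has a good member. Then at least a fraction $c_2$ of $W_j(v)$ consists of good pairs $b$ with $v\bl b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, it suffices to show that a random $(U',E')\in W_j(v)$ is good with probability bounded away from zero. Write $v=(U,E)$, and suppose first that $x\ge\eps d$. Call $\lambda$ \emph{deficient} if $\rk_\lambda U<r$. There are at most $c_0$ deficient forms.

If $j\ge x+c_1$, choose any $E'\ge E$ of codimension $j$. It is good, so each deficient form is nondegenerate on some $r$-dimensional subspace of $E'$. Adding these subspaces to $U$, and enlarging to dimension $j$ inside $E'$, gives a good member of $W_j(v)$. So a good member exists under either hypothesis.

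Choose random $e_1,\dots,e_{z-j}\in V$, $f_1,\dots,f_{j-x}\in E$ and $a_{ih}\in\F_2$. Put
\[
y_i=f_i+\sum\nolimits_ha_{ih}e_h,\qquad U'=U+\langle y_i\rangle,\qquad E'=E+\langle e_h\rangle .
\]
With probability $1-o(1)$ the pair $(U',E')$ has type $(j,j)$, and given this it is uniform in $W_j(v)$. Fix one choice which yields a good member. For each deficient form, pick an $r\times r$ minor of its Gram matrix, on a basis of $U$ together with the $y_i$, which is nonzero at that choice. The product of these minors is a nonzero polynomial function of degree at most $4rc_0$ in the random coordinates. It is nonzero with probability at least $2^{-4rc_0}$, and then $U'$ is good.

If $x<\eps d$, first choose $E'$ and a subspace $U_0$ of dimension $\lceil\eps d\rceil$ between $U$ and $E'$ at random. Then apply the previous case to $(U_0,E')$, using $j\ge\dim U_0+c_1$.
\end{proof}

\section{The Typical Transfer System of a Generic Group}\label{sec:typical}

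\begin{theorem}\label{thm:generic}
If $G$ is generic, then typically $(e,G)\in R$.
\end{theorem}

We first locate the boundary between $R$ and $L$ in $V$, away from the ends of the lattice. We then show that $R$ contains all pairs inside $Z$. Finally, the many subgroups of $Z$ push the boundary past $(e,G)$.

\subsection{The Frattini quotient}
A subspace that is not good may have many lifts to $G$. This is why we work with the good part $W^\circ$ of $W=W[j_0,j_1]$.

\begin{proposition}\label{prop:dominant}
The set $W^\circ$ is dominant in $\Gamma(G)$.
\end{proposition}

\begin{proof}
A pair with good image is a pair in $V$, by Lemma~\ref{lem:mu}, and these are handled by Proposition~\ref{prop:expand}. It remains to prove (i) for the other vertices of $N(W^\circ)$, and to show that a $(W^\circ,B)$-sparse set $C$ of them has size $o(|B|)$.

Let $v$ be such a vertex, with image $\bar v=(U,E)$ of type $(x,z)$. As $U$ is not good, $\bar v\bl(U',E')$ for some good $(U',E')\in W_i$, where $i\in[j_0,j_1]$ and $x<i\le z$. We assign to $v$ an integer $j\in[j_0,j_1]$ with $x<j\le z$, as follows.
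\begin{itemize}
\item If $x<\eps d$, let $j=\min(z,\lfloor d/3\rfloor)$. Then $j\ge x+c_1$.
\item If $x\ge\eps d$, let $(i,z_1)$ be the type of $(U',E+U')$. Then $i\le z_1\le z$ and $x+z\le i+z_1$. Let $j$ be the integer in $[i,z_1]$ nearest to $d/3$. Any member of $W_j$ above $(U',E+U')$ is a good member of $W_j(\bar v)$.
\end{itemize}
Lemmas~\ref{lem:degree} and~\ref{lem:up} give (i). They also show that at least a fraction $c_2/2$ of $W_j(\bar v)$ lies in $B$ when $v\in C$.

Fix $(x,z,j)$. For a good $b\in W_j$, consider the average of $\mu(U)\mu(E)\mathbf 1_{\{U\text{ not good}\}}$ over the pairs $(U,E)\le b$ of type $(x,z)$. Let $\theta$ be the largest such average. By double counting, the number of $v\in C$ with these parameters is at most
\[
\frac2{c_2}\cdot\frac{\theta\,w(x,z)}{u_j}\,|B| .
\]
There are $O(d^3)$ triples, so it suffices to show that $\theta w(x,z)/u_j\le2^{-\Omega(d)}$.

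Suppose $x\ge\eps d$. In the average, $U$ is a random subspace of the first term of $b$. Lemmas~\ref{lem:mu} and~\ref{lem:down} give
\[
\theta\le2^{-\eps d/2}+2^{-4c_0d}\,2^{2c_0(d+1)}=2^{-\Omega(d)} .
\]
If $j\ge d/3-1$, then $|j-d/3|\le3\Delta$, so $w(x,z)/u_j\le2^{O(\Delta^2)}=2^{o(d)}$ by \eqref{eq:w}. Otherwise $j=z_1$, so $x+z\le2j<2d/3$. Then
\[
\xi^2+\xi\zeta+\zeta^2\ge\tfrac34(\xi+\zeta)^2\ge3(j-d/3)^2,
\]
and $w(x,z)/u_j=O(1)$.

Suppose $x<\eps d$. Then $\log w(x,z)\le z(d-z)+\eps d^2+O(1)$. We also have
\[
\log u_j\ge z(d-z)+d^2/12-O(1).
\]
Indeed, if $j=z\in[d/5,d/3]$, then $\log u_j\ge z(d-z)+z(d-2z)$ and $z(d-2z)\ge d^2/9$. If $j=\lfloor d/3\rfloor$, then $\log u_j=d^2/3+O(1)$ and $z(d-z)\le d^2/4$.

When $d-z\ge\eps d$, Lemma~\ref{lem:mu} gives $\theta\le2^{0.07d^2+O(d)}$. This suffices, as $0.07+\eps<1/12$. When $d-z<\eps d$, we have $\theta\le2^{0.14d^2}$ and $w(x,z)=O(2^{2\eps d^2})$, while $u_j=2^{d^2/3+O(1)}$.
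\end{proof}

Call a pair in $G$ \emph{deep} if its image is proper, of type $(x,z)$ with $z\ge j_0$ and $x+c_1\le\min(z,j_1)$.

\begin{corollary}\label{cor:deep}
Typically $I\cap N(W^\circ)=\emptyset$, and no deep pair lies in $I$ or in $L$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:container}. By Lemmas~\ref{lem:degree} and~\ref{lem:up} with $j=\min(z,j_1)$, a deep pair $f$ lies in $N(W^\circ)$ and satisfies $f\bl b$ for at least $2^{d/5}$ members $b$ of $W^\circ$. There are $2^{O(d^2)}$ pairs, so typically each deep pair has such a $b$ in $I$. Now use \eqref{eq:L}.
\end{proof}

We also need to know that pairs just above the middle level lie in $L$, even when they are not good. Put $x_0=\lfloor d/4\rfloor$.

\begin{lemma}\label{lem:above}
Typically every pair in $V$ of type $(x_0,x_0-1)$ lies in $L$.
\end{lemma}

\begin{proof}
Let $W^-=W[j_0,j_1-c_1]$, and let $A$ be the set of $g\in I\setminus W^-$ with $b\bl g$ for some $b\in W^-$. These $g$ are pairs in $V$. Assume the conclusion of Corollary~\ref{cor:deep}. We claim that no $f\in I\setminus A$ is adjacent to $N_{W^-}(A)$.

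Otherwise $f\bl b\bl g$ with $b\in W^-$ and $g\in A$. The image of $f=(K,H)$ is proper, of type $(x,z)$ with $z\ge j_0$ and $x+c_1\le j_1$. Since $f$ is not deep, $z<x+c_1\le j_1$, and so $\bar H$ is good. Since $f\le g$ and $I$ is independent, $H$ is contained in the first term of $g$. Thus $g$ is a good pair in $N(W)$. By Proposition~\ref{prop:expand} it lies in $N(W^\circ)$, a contradiction.

By Lemma~\ref{lem:switch}, the conclusion of Corollary~\ref{cor:deep} holds together with a given value of $A$ with probability at most $2^{-|N_{W^-}(A)|}$. As $W^-$ is dominant in $\Gamma(V)$, Lemma~\ref{lem:container} shows that typically $A=\emptyset$.

Now let $(U,E)$ have type $(x_0,x_0-1)$, and suppose $(U,E)\bl g\in I$. For a hyperplane $U_0$ of $U$, we have $(U_0,E)\in W^-$ and $(U_0,E)\bl g$. Also $g\notin W^-$, since $g$ lies strictly above $(U_0,E)$. So $g\in A$. The lemma follows from \eqref{eq:L}.
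\end{proof}

\subsection{The Frattini subgroup}

\begin{proposition}\label{prop:Z}
Typically $(K,Z)\in R$ for every $K\le Z$.
\end{proposition}

\begin{proof}
The subgroups $K$ with $(K,Z)\in R$ are closed under intersection, and $Z$ has fewer than $2^d$ hyperplanes. So it is enough to treat a fixed hyperplane $Y=\ker\lambda$. If $(Y,Z)\notin R$, then $(Y,Z)\in L$ by Theorem~\ref{thm:dict}(a). Let $\mathcal L$ be the set of left classes which contain $(Y,Z)$ and satisfy the conclusions of Corollary~\ref{cor:deep} and Lemma~\ref{lem:above}. We show that $|\mathcal L|/n(G)$ is negligible, by making many left classes out of each $L\in\mathcal L$.

\emph{Step 1: many minimal pairs.} Among the proper pairs in $V$ that lie in $L$, consider the minimal ones. Let $\mathcal M$ consist of those minimal pairs $(U,E)$ for which $\dim U\le d/4$, the space $E$ is good, and $Q(U)$ spans $Y$. We claim that
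\begin{equation}\label{eq:M}
|\mathcal M|\ge2^{9d^2/32-O(d)} .
\end{equation}
Build an ordered basis of a subspace on which $\lambda Q$ vanishes. After $i<x_0$ steps, the next vector can be any zero of $\lambda Q$ orthogonal to the earlier vectors and outside their span. There are at least $2^{d-i-2}-2^i$ of these. Each resulting subspace has at most $2^{x_0^2}$ ordered bases, so $\lambda Q$ vanishes on at least $2^{5d^2/32-O(d)}$ subspaces of dimension $x_0$. Each is the first term of $2^{d^2/8+O(d)}$ pairs of type $(x_0,x_0-1)$, and all these pairs lie in $L$.

Below each such pair choose a minimal one, say of type $(x,z)$. Then $x\le x_0$ and $z\ge x_0-1$. It is not deep, so $z<x+c_1$. Hence $x$ and $z$ are $d/4+O(1)$. In particular its second term is good, and it is chosen at most $2^{O(d)}$ times. This gives $2^{9d^2/32-O(d)}$ minimal pairs $(U,E)$ with $Q(U)\subseteq Y$. By (G3), at most $2^{d^2/8+d^2/8+O(d)}$ of them have $Q(U)$ spanning less than $Y$. This proves \eqref{eq:M}.

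\emph{Step 2: deletion.} Let $\Lambda$ be the set of proper pairs $(K,H)$ with $\bar K=\bar H$ of dimension at most $d/4$. By Lemma~\ref{lem:mu},
\begin{equation}\label{eq:Lambda}
|\Lambda|\le\sum_{\dim U\le d/4}\mu(U)^2\le2^{3d^2/16+O(d)} .
\end{equation}
For $v=(U,E)\in\mathcal M$, let $D_v$ be the set of pairs $(K,H)$ with image $v$ and $Z\not\le K$. It is nonempty: the preimage of $U$ is elementary abelian modulo $Y$, so $Z/Y$ has a complement in that quotient. Each $(K,H)\in D_v$ has $K\cap Z=Y$ and $Z\le H$. It is therefore the composite of $(K,KZ)$, which is a pushout of $(Y,Z)$, with $v$. So $D_v\subseteq L$.

For $F\subseteq\mathcal M$, put $D=(L\cap\Lambda)\cup\bigcup_{v\in F}D_v$. This set is conjugation-invariant. We check the remaining hypothesis of Lemma~\ref{lem:delete}. Let $f\in L$ be proper, with $f\le g\in D$. If $\bar f$ is improper, then $f\in\Lambda$. Suppose $\bar f$ is proper. Then $g\notin\Lambda$, for otherwise $f$ would be deep. So $g\in D_v$ for some $v\in F$. As $\bar f\in L$, minimality gives $\bar f=v$, and $f\in D_v$. Hence $L_F=L\setminus D$ is a left class.

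\emph{Step 3: counting.} The classes $L_F$ and $L$ contain the same pairs in $V$, so $L_F$ determines $\mathcal M$. It then determines $F$, as the set of $v\in\mathcal M$ with $D_v\cap L_F=\emptyset$. Together with $L\cap\Lambda$ it determines $L$. Therefore
\[
|\mathcal L|\cdot2^{\min|\mathcal M|}\le n(G)\cdot2^{|\Lambda|} .
\]
Since $3/16<9/32$, the bounds \eqref{eq:M} and \eqref{eq:Lambda} finish the proof.
\end{proof}

\subsection{Admissibility of $G/e$}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Assume the conclusions of Corollary~\ref{cor:deep} and Proposition~\ref{prop:Z}, and suppose $(e,G)\notin R$. Let $\mathcal S$ be the set of proper pairs $(K,H)\in L$ with $K\le Z$. Such a pair has $H\not\le Z$, since otherwise $(K,H)\bl(K,Z)\in R$. It is not deep, so $\codim\bar H<j_0$. In particular $\bar H$ is good and $Z\le H$. Both $K$ and $H$ are thus normal.

Define the \emph{height} of $(K,H)\in\mathcal S$ to be $\dim K-\codim\bar H$. Height is strictly increasing on $\mathcal S$. By Theorem~\ref{thm:dict}(a), $\mathcal S$ contains a pair $(e,H)$, so its least height is at most $0$. Let $A\ne\emptyset$ be the set of its members of least height. They satisfy $\dim K<j_0$.

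Let $B(A)$ be the set of pairs $(K',H)$ such that $(K,H)\in A$ for some $K<K'\le Z$ with $|K':K|=2$. These are pushouts of members of $A$, so $B(A)\subseteq\mathcal S$. Each $K$ lies in at least $2^{\ell-j_0}$ such $K'$, and each $K'$ has fewer than $2^{j_0}$ hyperplanes. Hence
\[
|B(A)|\ge2^{\ell-2j_0}|A|\ge2^{d/11}|A| .
\]
A proper pair of $L$ strictly below a member of $A\cup B(A)$ lies in $\mathcal S$ and has smaller height, so it lies in $A$. By Lemma~\ref{lem:delete}, $L\setminus(A\cup F)$ is a left class for every $F\subseteq B(A)$. For fixed $A$, this class determines $L$ and $F$. So our assumptions hold together with a given value of $A$ with probability at most $2^{-|B(A)|}$. The sum over $A$ is at most
\[
\sum_{k\ge1}\bigl(2^{O(d^2)}\,2^{-2^{d/11}}\bigr)^k,
\]
which is negligible.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

\subsection{Almost all groups}\label{ss:almostall}

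\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bound is Proposition~\ref{prop:one}. By Proposition~\ref{prop:almostall}, we may assume that $G$ is generic of order $2^m$, so $d=2m/3+O(1)$. By Theorems~\ref{thm:generic} and~\ref{thm:HMQ}, the Mackey functor $\uA^\co[x_{G/e}]$ is typically free. So $1-P(G)/n(G)$ is negligible. Finally, Lemma~\ref{lem:mu} gives
\[
s(G)=\sum_{U\le V}\mu(U)=2^{d^2/4+O(d)}=2^{m^2/9+O(m)} .\qedhere
\]
\end{proof}

\subsection{All groups together}\label{ss:pooled}
We show that $C_2^m$ has far more pairs than any other group of order less than $2^{m+1}$. Counting subgroups through their Sylow subgroups is a standard device; compare \cite{BPS}.

\begin{proposition}\label{prop:others}
If $|G|<2^{m+1}$ and $G\not\cong C_2^m$, then $\Gamma(G)$ has at most $2^{m^2/3-m/10}$ vertices.
\end{proposition}

\begin{proof}
By the Burnside basis theorem, a $p$-group that can be generated by $k$ elements is generated by more than a quarter of its $k$-tuples. So a group of order $p^a$ has at most $4p^{k(a-b)}$ subgroups of order $p^b$ generated by $k$ elements. Taking $k=b$, and applying the bound twice, shows that it has at most $16(a+1)^2p^{a^2/3}$ pairs.

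Suppose $|G|=2^m$. As $G$ is not elementary abelian, it is classical that at most three quarters of its elements square to the identity. The same count of tuples shows that $G$ has at most $4(3/4)^b2^{b(m-b)}$ elementary abelian subgroups of order $2^b$. The other subgroups of that order are generated by $b-1$ elements, so there are at most $4\cdot2^{(b-1)(m-b)}$ of them. A group of order $2^b$ has $O(2^{b^2/4})$ subgroups. The number of pairs with $|H|=2^b$ is therefore
\[
O\Bigl(\bigl((3/4)^b+2^{b-m}\bigr)\,2^{m^2/3-\frac34(b-2m/3)^2}\Bigr).
\]
This is $O(2^{m^2/3-m/6})$, by the first factor if $|b-2m/3|\le m/6$ and by the second otherwise. Now sum over $b$.

In all other cases $|G|=2^{m-j}t$, with $1\le j\le m$ and $t<2^{j+1}$ odd. Write $t=\prod p^{a_p}$, with $k$ distinct prime factors, and put $k'=\max(k-1,0)$. Given a pair $(K,H)$, choose for each prime $p$ nested Sylow $p$-subgroups $K_p\le H_p\le S_p$ of $K$, $H$ and $G$. These determine the pair. There are at most $t$ choices of $S_2$, and fewer than $2^{m+1}$ choices of each other $S_p$. As we count conjugacy classes, we may fix $S_p$ for one odd prime.

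We have $k\le j$ and $\sum a_p^2\log p\le(j+1)^2/\log3$. So the logarithm of the number of vertices is at most
\[
\frac{(m-j)^2}3+\frac{(j+1)^2}{3\log3}+k'm+O(j\log m)\le\frac{m^2}3-\frac{2mj}3+0.55j^2+k'm+O(j\log m).
\]
If $j\le m/10$, we use $5^{k'}\le2^j$, which gives $k'\le0.44j$. If $j>m/10$, we use $k!\le t$, which gives $k'=o(j)$. In both cases the right side is at most $m^2/3-mj/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $V=C_2^m$. Every subset of $W_{\lfloor m/3\rfloor}$ is independent, so $\log n(V)\ge2^{m^2/3-O(1)}$. Every other group $G$ of order at most $X$ has $\log n(G)\le2^{m^2/3-m/10}$, by Proposition~\ref{prop:others}. There are at most $X^{X^2+1}$ such groups, and each has at most $2^X$ subgroups. Together they contribute at most $n(V)^{1/2}$ to either sum. Corollary~\ref{cor:half}, with $d=m$, now gives the stated equality.

For the last estimate, divide the number of subspaces of $V$ of dimension $m/2+k$ by $2^{m^2/4-k^2}$. The quotient is at most $4$, and for fixed $k$ it tends to $\prod_{i\ge1}(1-2^{-i})^{-1}$. Summing over $k$ gives $s(V)\sim\kappa_m2^{m^2/4}$.
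\end{proof}

\end{document}
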